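\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hf}{\tfrac12}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\begin{center}
{\Large\bf Spectral theory of the Sklyanin $B$-operator for the $SL(3,\C)$ spin magnet: orthogonality and completeness}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
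\end{center}

\begin{abstract}
We solve the spectral problem for Sklyanin's $B$-operator of the $SL(3,\C)$ magnet with $N$ sites in unitary principal series representations. An explicit unitary operator turns it into the $B$-operator of an $SL(2,\C)$ magnet with $3N-2$ sites. This gives a complete orthogonal system of eigenfunctions, symmetric in all $3N-3$ zeros of the eigenvalue, and its Sklyanin measure. These functions diagonalize $B$ together with its adjoint, which for $N\ge2$ differs from the antiholomorphic copy $\bar B$. We prove that for $N\ge2$ no system of joint eigenfunctions of $B$ and $\bar B$ satisfies the Parseval identity. We construct a complete system of them for which the identity holds with a quantum resultant inserted.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Sklyanin's separation of variables (SOV) \cite{Sk1,Sk2,Sk3} expands the states of an integrable model in eigenfunctions of an auxiliary commuting family $B(u)$. When the local spaces are infinite-dimensional, there are two tasks. One has to construct the eigenfunctions, and one has to prove that they define a unitary transform.

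In rank one both tasks have been carried out for the basic models. The eigenfunctions of the $SL(2,\C)$ magnet were found in \cite{DKM,DM}. Unitarity was proved by Kozlowski for the Toda chain \cite{Koz}, by Derkachov, Kozlowski and Manashov for $SL(2,\mathbb R)$ chains \cite{DKoM}, and by Manashov for $SL(2,\C)$ chains \cite{Man}. For open $SL(2,\C)$ chains see \cite{ADV}.

In higher rank the theory is well developed for finite-dimensional and highest weight representations \cite{GLS,MN,RV,GLR}. There the scalar product is not diagonal in the separated variables \cite{GLRV,MNV}, and a second operator $C(u)$ appears next to $B(u)$ \cite{GLRV}. For the principal series, eigenfunctions of quantum minors were studied in \cite{VDKU,Ant}. The work closest to ours is that of Derkachov and Valinevich \cite{DV}, who gave an algebraic construction of eigenfunctions of $B(u)$ for the $SL(3,\C)$ magnet. They left open the symmetry in the separated variables, orthogonality, the measure and completeness. To our knowledge these questions have not been answered for any $N\ge2$.

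In this paper we prove the spectral theorem for this operator, for every $N$ and with no genericity assumption.
\begin{itemize}
\item The operator $B(u)$ is unitarily equivalent to the $B$-operator of an $SL(2,\C)$ magnet with $3N-2$ sites, acting trivially on two further variables (Theorem~\ref{red} and Section~\ref{spec}).
\item It has a complete orthogonal system of eigenfunctions. They are symmetric in the zeros $q_1,\dots,q_{3N-3}$ of the eigenvalue, and the measure is $\prod_{i<j}|q_i-q_j|^2$ (Theorem~\ref{main}).
\item The adjoint of $B$ is, up to sign, $\bar C$. For $N\ge2$ the complete orthogonal system of joint eigenfunctions of $B$ and $\bar B$ expected in \cite{DV} does not exist. We construct a complete system of such eigenfunctions and find its Parseval formula (Theorem~\ref{pair}).
\end{itemize}

The idea is to write $B$ as a row times a column. We shorten the chain by three local unitary moves. Two of them release an $SL(2,\C)$ site, one into the row and one into the column, and the third permutes sites. At the end Manashov's theorem applies. The reduction to rank one in \cite{DV} is different: it holds on a special ansatz and leads to a chain of $N$ sites. From \cite{DV} we take the change of parameters used in Section~5 and the rotation $\Omega$ of Section~\ref{spec}. Our moves, like the usual intertwining operators of the magnet (see \cite{Ner}), do not preserve smoothness, so we keep track of domains throughout.

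Sections 2 and 3 describe the model and the representations. The results are stated in Section~4. Section~5 proves a statement on domains for the $SL(2,\C)$ magnet, and Section~6 contains the proofs for $SL(3,\C)$.

\section{$SL(3,\C)$ magnet: the model and the operators $B$, $C$}

Let $\Lambda=\hf\mathbb Z+i\mathbb R$. For $a\in\Lambda$ put $\bar a=-a^*$ and $[z]^a=z^a\bar z^{\bar a}$; these are the unitary characters of $\C^\times$. On coordinates and momenta the bar is complex conjugation. Scalar products are antilinear in the first argument.

The generators of a unitary representation $\pi$ of $GL(n,\C)$ are defined by $\pi(1+\varepsilon e_{ij})=1+\varepsilon E_{ij}+\bar\varepsilon\bar E_{ij}+\dots$, and its $L$-operator is
\begin{equation}\label{Lop}
L(u)=u+\E,\qquad \E^i_j=E_{ji},\qquad \pi(g)L(u)\pi(g)^{-1}=g^{-1}L(u)g .
\end{equation}
The formal adjoint of $E_{ij}$ is $E_{ij}^\dagger=-\bar E_{ij}$, and the two sets of generators commute. So for a polynomial $Q$ in the holomorphic generators and a smooth vector $f$,
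\begin{equation}\label{norm}
\|Qf\|=\|Q^\dagger f\| .
\end{equation}

Site $k$ of the magnet carries the principal series representation of $GL(3,\C)$ with arbitrary parameters $a_{1k},a_{2k},a_{3k}\in\Lambda$. Its central character plays the role of the inhomogeneity. In the notation of \cite{DV}, $u_{ik}=u+a_{ik}-1$. Up to a common shift of $u$, our assumption says that all differences $u_{ik}-u_{jl}$ lie in $\Lambda$; it holds for every homogeneous chain. The Hilbert space is $\cH=L^2(\C^{3N})$, and $\cD\subset\cH$ is the space of smooth vectors of $GL(3,\C)^N$.

We number the sites from left to right. The monodromy matrix $T(u)=L_1(u)\cdots L_N(u)$ satisfies
\begin{equation}\label{yang}
(u-v)[T^i_j(u),T^k_l(v)]=T^k_j(v)T^i_l(u)-T^k_j(u)T^i_l(v).
\end{equation}
We use quantum minors with a centred argument,
\begin{equation}\label{minor}
\widehat T^{ik}_{jl}(u)=T^i_j(u-\hf)T^k_l(u+\hf)-T^k_j(u-\hf)T^i_l(u+\hf),
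\end{equation}
and their standard properties \cite{Mol}. The minor is antisymmetric in each pair of indices. It commutes with $T^r_s(v)$ for $r\in\{i,k\}$, $s\in\{j,l\}$. The matrix $\widehat T$, indexed by increasing pairs, equals $\widehat L_1\cdots\widehat L_N$. By the quantum Cramer rule, its entries are those of $T(u+\frac32)^{-1}$ up to signs and a scalar factor; the row $12$ of $\widehat T$ corresponds to the last column of $T^{-1}$.

Introduce a column and a row,
\begin{equation}
b(u)=\begin{pmatrix}T^1_3(u)\\ T^2_3(u)\end{pmatrix},\qquad
m(u)=\bigl(\widehat T^{12}_{13}(u),\ \widehat T^{12}_{23}(u)\bigr).
\end{equation}
The entries of $b$ commute with those of $m$. The leading coefficients of $b$ are the global generators $E_{31},E_{32}$. Put
\begin{equation}\label{BC}
B(u)=m(u+\hf)\,b(u),\qquad C(u)=m(u-\hf)\,b(u).
\end{equation}
Here $B$ is Sklyanin's operator in the form used in \cite{DV}, and $C$ is its companion from \cite{Sk3,GLRV}. Since $T^i_j(u)^\dagger=(-1)^N\bar T^i_j(-u^*)$, formula \eqref{minor} gives $m_j(u)^\dagger=\bar m_j(-u^*)$. Hence
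\begin{equation}\label{adj}
B(u)^\dagger=(-1)^N\bar C(-u^*),\qquad C(u)^\dagger=(-1)^N\bar B(-u^*).
\end{equation}

\section{Unitary representations and domains of $L$-operators}

\subsection{Families of operators}

A \emph{family} is a finite set of differential operators $Q_1,\dots,Q_r$, closed under $\dagger$, acting on the test sections (smooth, compactly supported) of a Hermitian line bundle. A matrix polynomial in $u$ stands for the family of the coefficients of its entries and their adjoints. The \emph{closure} of a family is the $L^2$-closure of the joint graph $\{(f,Q_1f,\dots,Q_rf)\}$. A \emph{core} is a domain which gives the same closure. An \emph{equivalence}, written $\simeq$, is a unitary operator carrying one closure onto another. We use three elementary facts.

\begin{itemize}
\item[(F1)] A unitary operator which maps a core onto a core and intertwines the holomorphic operators there also intertwines their adjoints, so it is an equivalence. In variables in which the coefficients are polynomial, Schwartz functions form a core. Hence the Fourier transform in such variables is an equivalence.
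\item[(F2)] Tensor products of cores are cores for sums of products $Q_i\otimes Q'_j$. So an equivalence applied to some factors of a matrix product is an equivalence for the whole product.
\item[(F3)] Let $\cW$ be the space of $f\in L^2$ such that every monomial in the $Q_i$, applied to $f$ as a distribution, lies in $L^2$. For $f,g\in L^2$ the relation $Q_if=g$ means that $\langle Q_i^\dagger\phi,f\rangle=\langle\phi,g\rangle$ for all test $\phi$, and this depends only on the closure. So an equivalence identifies the spaces $\cW$ and intertwines all polynomials in the $Q_i$ on them. In particular, equivalent families satisfy the same polynomial identities.
\end{itemize}

Let a Lie group $H$ act on a smooth complex variety $X$ and on the line bundle. We call an operator \emph{of first order modulo $H$} if it is a sum of products $D\zeta$, where $D$ has order at most one and $\zeta$ is a polynomial in the generators of $H$. This class is stable under $\dagger$, and under multiplication on either side by smooth functions and by generators of $H$.

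\begin{proposition}\label{cut}
Let $Y\subset X$ be a closed $H$-invariant subvariety of positive codimension. Then $C_c^\infty(X\setminus Y)$ is a core for every family of first order modulo $H$.
\end{proposition}

\begin{proof}
The set $Y$ has locally finite Hausdorff measure in real codimension two, so its $W^{1,2}$-capacity is zero \cite[\S4.7]{EG}. Thus a test section $f$ is a limit in $W^{1,2}$ of sections $f_n\in C_c^\infty(X\setminus Y)$ supported in a fixed compact set. For $\varphi\in C_c^\infty(H)$ the convolution $\varphi*f_n$ lies in $C_c^\infty(X\setminus Y)$. For every $\zeta$ we have $\zeta(\varphi*f_n)=(\zeta\varphi)*f_n\to\zeta(\varphi*f)$ in $W^{1,2}$. Finally, $\varphi*f\to f$ in $C_c^\infty(X)$ when $\varphi$ runs through an approximate identity.
\end{proof}

\subsection{Explicit formulae for $GL(2,\C)$ and $GL(3,\C)$}

The principal series representation $\rho=(a_1,a_2)\in\Lambda^2$ of $GL(2,\C)$ acts on functions of a nonzero column $s\in\C^2$:
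\[
\phi(\tau s)=|\tau|^{-2}[\tau]^{a_2-a_1}\phi(s),\qquad
\rho(A)\phi(s)=|\det A|^{-1}[\det A]^{a_2}\phi(A^{-1}s).
\]
The holomorphic degree of $\phi$ is $a_2-a_1-1$. Setting $s=(1,x)^t$ identifies the space with $L^2(\C)$. We denote the $L$-operator by $\ell_\rho(u)=u+\e$. Gradients such as $\partial_s$ are rows, so $s\,\partial_s$ is a matrix; a dot denotes contraction. With $u_i=u+a_i-\hf$,
\begin{equation}\label{l2}
\ell_\rho(u)=u_2-s\,\partial_s=
\begin{pmatrix}1&0\\x&1\end{pmatrix}
\begin{pmatrix}u_1&-\partial_x\\0&u_2\end{pmatrix}
\begin{pmatrix}1&0\\-x&1\end{pmatrix},\qquad
\widehat\ell^{\,12}_{12}(u)=(u+a_1)(u+a_2).
\end{equation}
For the trivial representation $\one$ we have $\ell_\one(u)=u$.

Let $P^+$ and $P^-$ be the upper and lower block triangular subgroups of $G=GL(3,\C)$, with diagonal blocks $A\in GL(2,\C)$ and $\delta\in\C^\times$. For $c\in\Lambda$ the representation $I^\pm(\rho,c)$ acts by left translations on $\rho$-valued functions satisfying
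\[
f(gh)=\bigl(|\det A|\,|\delta|^{-2}\bigr)^{\mp1}[\delta]^{-c}\rho(A)^{-1}f(g),\qquad h\in P^\pm .
\]
These representations are unitary and irreducible, and the standard intertwining operator is a unitary equivalence $I^+(\rho,c)\cong I^-(\rho,c)$ \cite{GN,Kn}. It preserves smooth vectors, so either realization may be used at any site. For $\rho=(a_1,a_2)$ we get the principal series with parameters $(a_1,a_2,c)$, and we call the site \emph{full}. For $\rho=\one$ we call it \emph{degenerate}.

Let $R_{ij}$ be the holomorphic right derivative along $e_{ij}$. Expressing left derivatives through right ones gives $(L(u)f)(g)=g\,(K^\pm f)(g)\,g^{-1}$ on $I^\pm(\rho,c)$, where, with $i,j\le2$,
\begin{equation}\label{K}
K^+=\begin{pmatrix}\ell_\rho(u+\hf)&-R_{3i}\\0&u+c-1\end{pmatrix},\qquad
K^-=\begin{pmatrix}\ell_\rho(u-\hf)&0\\-R_{j3}&u+c+1\end{pmatrix}.
\end{equation}
Restrict $f\in I^+(\rho,c)$ to the cell $z=\left(\begin{smallmatrix}1&0\\ \eta&1\end{smallmatrix}\right)$, where $\eta=(\eta_1,\eta_2)$, and let $\p$ be the column with entries $-\partial_{\eta_i}$. On $L^2(\C^2)\otimes\rho$ we obtain the operator product
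\begin{equation}\label{L3}
L_{\rho,c}(u)=z\begin{pmatrix}\ell_\rho(u-\hf)&\p\\0&u+c-1\end{pmatrix}z^{-1}.
\end{equation}
This is the $L$-operator of \cite{DV}; in their coordinates $\eta=(y-xz,z)$. The triangular forms \eqref{l2} and \eqref{L3} show that the matrices of generators satisfy equations with scalar coefficients:
\begin{equation}\label{char}
\text{quadratic for $\e$ and for a degenerate site, cubic for a full site.}
\end{equation}
In particular $L(u)^{-1}$ is a polynomial in $\E$, of degree one or two respectively.

By Proposition~\ref{cut}, $C_c^\infty(\C)$ is a core for $\ell_\rho$. Likewise, sections with compact support in $\eta$ form a core for $(L,\widehat L)$. Indeed, the cell is invariant under $P^-$, whose generators fill the first two rows and the last column of $\E$. Each product $\E^i_l\E^l_j$ contains such a generator, so it is of first order modulo $P^-$.

\section{SOV transforms for the $SL(2)$ and $SL(3)$ models}

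\subsection{$SL(2,\C)$ magnet}

Let $t(u)=\ell_1(u)\cdots\ell_M(u)$ be a product of principal series $L$-operators with parameters $(a_{1k},a_{2k})\in\Lambda^2$, and let $\beta(u)=t^1_2(u)$. Let $dq$ be Haar measure on $\Lambda$, that is, a sum over $\hf\mathbb Z$ and an integral over $i\mathbb R$. Put
\begin{equation}\label{meas}
\Xi_M=\C\times\Lambda^{M-1}/S_{M-1},\qquad
d\mu_M=d^2p\prod_{i<j}|q_i-q_j|^2\prod_j dq_j,\qquad
\chi(u)=ip\prod_{j=1}^{M-1}(u-q_j).
\end{equation}
We rely on the following known result. The eigenfunctions come from \cite{DKM,DM}, and unitarity is proved in \cite[Section~5]{Man}.

\begin{proposition}[Manashov]\label{man}
Let $\psi_{p,q}$ be the eigenfunctions of $\beta(u)$ defined in \cite[Section~3.1]{Man}. They are symmetric in $q$ and are eigenfunctions of the simultaneous translations of the $x_k$. With a suitable constant factor, $\varphi\mapsto\int\varphi\,\psi_{p,q}\,d\mu_M$ extends to a unitary operator from $L^2(\Xi_M,\mu_M)$ onto $L^2(\C^M)$. Its inverse $\cF$ satisfies
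\[
\cF\beta(u)f=\chi(u)\,\cF f,\qquad \cF\beta(u)^\dagger f=\chi(u)^*\,\cF f,\qquad f\in C_c^\infty(\C^M).
\]
\end{proposition}

In \cite{Man} the spectral parameter is $iu$, the separated variables are $iq_j$, the momentum is $-p$, the spins are $(1+a_{1k}-a_{2k})/2$ and the impurities are $i(a_{1k}+a_{2k})/2$.

\subsection{$SL(3,\C)$ magnet}

\begin{theorem}\label{red}
There is a unitary operator $\cR:\cH\to L^2(\C^2)\otimes L^2(\C^{2N-1})\otimes L^2(\C^{N-1})$ which is an equivalence of families
\begin{equation}\label{model}
\bigl(m(u),\ b(u)\bigr)\ \simeq\ \bigl((\p_2,-\p_1)\,t'(u),\ \ t''(u)\,\p\bigr).
\end{equation}
Here $\p_j=-ip_j$, where $p_1,p_2$ are the coordinates on the first factor. The matrices $t'$ and $t''$ are monodromy matrices of principal series $SL(2,\C)$ magnets on the second and third factors, with parameters in $\Lambda$. The operator $\cR$ is a finite product of Fourier transforms, weighted changes of variables and one-site intertwining operators.
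\end{theorem}

From now on $M=3N-2$ whenever the $SL(3,\C)$ magnet is discussed. Put $\Xi=\C^2\times\Xi_M$, with points $\lambda=(p_1,p_2,p,q)$ and measure $d\mu=d^2p_1\,d^2p_2\,d\mu_M$. Let $\cW\supset\cD$ be the space (F3) of the family $(m,b)$.

\begin{theorem}\label{main}
The operator $\cU=(1\otimes\cF)\,\Omega^{-1}\cR$, with $\Omega$ defined in Section~\ref{spec}, is unitary from $\cH$ onto $L^2(\Xi,\mu)$. For $f\in\cW$,
\begin{equation}\label{diag}
\cU B(u)f=ip\prod_{j=1}^{3N-3}(u-q_j)\;\cU f,\qquad \cU E_{3k}f=-ip_k\,\cU f\quad(k=1,2),
\end{equation}
and the formal adjoints act by the complex conjugate functions. The space $\cU\cW$ is a core for these multiplication operators. Thus $E_{31}$, $E_{32}$ and the coefficients of $B(u)$ are essentially normal on $\cW$, and their closures commute and have simple joint spectrum.
\end{theorem}

Since $\cD$ is nuclear and separable, $(\cU f)(\lambda)=\langle\Psi_\lambda,f\rangle$ for $f\in\cD$, with distributions $\Psi_\lambda$ defined for almost all $\lambda$. They are eigenfunctions of $B(u)$, $E_{31}$, $E_{32}$ and their adjoints, and they are symmetric in $q_1,\dots,q_{3N-3}$. The relations $\cU\cU^*=1$ and $\cU^*\cU=1$ are their orthogonality and completeness, with the Sklyanin measure $\mu$.

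By \eqref{adj}, $\Psi_\lambda$ is an eigenfunction of $B$ and $\bar C$. The scheme of \cite{DV} uses $B$ and $\bar B$ instead.

\begin{theorem}\label{pair}
{\rm(a)} Let $N\ge2$. On no measure space is there a family of joint eigendistributions $\Phi_\lambda$ of $B(u)$ and $\bar B(\bar u)$ such that $\int|\langle\Phi_\lambda,f\rangle|^2=\|f\|^2$ for all $f\in C_c^\infty(\C^{3N})$.

{\rm(b)} For every $N$ the polynomial $\Delta$ in the coefficients of $m(u)$ defined by \eqref{Delta} is injective on $\cD$ and satisfies $\Delta\,C(u)=B(u)\,\Delta$. The distributions $\Phi_\lambda=\Delta^\dagger\Psi_\lambda$ are symmetric in $q$ and satisfy
\[
B(u)\Phi_\lambda=ip\prod_j(u-q_j)\,\Phi_\lambda,\qquad
\bar B(\bar u)\Phi_\lambda=i\bar p\prod_j(\bar u-\bar q_j)\,\Phi_\lambda,
\]
as well as $E_{3k}\Phi_\lambda=-ip_k\Phi_\lambda$ and $\bar E_{3k}\Phi_\lambda=-i\bar p_k\Phi_\lambda$. For $f\in\cD$,
\begin{equation}\label{pars}
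\int_\Xi|\langle\Phi_\lambda,f\rangle|^2\,d\mu(\lambda)=\|\Delta f\|^2 .
\end{equation}
In particular the system is complete: $f\in\cD$ is determined by the coefficients $\langle\Phi_\lambda,f\rangle$.
\end{theorem}

\section{Domain of the $B$-operator for the $SL(2,\C)$ magnet}

The operator $\cR$ sends smooth vectors to non-smooth ones. To apply Proposition~\ref{man} to them, we need to know that test functions form a core for the multiplication operators.

\subsection{Change of parameters}

Arrange the parameters of $t(u)$ in the string
\[
(\theta_0,\dots,\theta_{2M-1})=(a_{21},a_{11},a_{22},a_{12},\dots,a_{2M},a_{1M}),
\]
and put $y_{2k-1}=-i\partial_{x_k}$ and $y_{2k}=x_k-x_{k+1}$. The unitary operator $[y_j]^{\theta_{j-1}-\theta_j}$ carries $t(u)$ into the matrix with $\theta_{j-1}$ and $\theta_j$ interchanged; see \cite{DM3} or \cite[Section~5.1]{DV}.

This is an equivalence in our sense. For odd $j$ it is an intertwining operator of group representations. For even $j$ it is multiplication by a power of $[\det(s_{k+1},s_k)]$, which identifies the test sections supported off the diagonal of $\PP^1\times\PP^1$. These form a core by Proposition~\ref{cut}. Indeed, by \eqref{char} the matrix $\e_k\e_{k+1}=(\e_k+\e_{k+1})\e_{k+1}-\e_{k+1}^2$ is of first order modulo the diagonal $GL(2,\C)$.

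By \eqref{l2}, on the core $C_c^\infty(\C^M)$ the operator $\beta(u)$ contains neither $\theta_0$ nor $\theta_{2M-1}$. As in \cite{DV}, we can replace an end parameter by any element of $\Lambda$ and then move it to any position. So the families $\beta(u)$ for any two strings are equivalent.

\subsection{Essential normality}

\begin{proposition}\label{core}
The space $\cF\,C_c^\infty(\C^M)$ is a core for multiplication by the coefficients of $\chi(u)$ and by their complex conjugates.
\end{proposition}

\begin{proof}
Fix $w\in\Lambda$. In Steps 1 and 2 we take all $\theta_j$ equal to $a=\hf-w$. Then $u_1=u_2=0$ at $u=w$, and \eqref{l2} gives
\begin{equation}\label{mono}
\beta(w)=\kappa\,y_1y_2\cdots y_{2M-1},\qquad|\kappa|=1 .
\end{equation}

\emph{Step 1.} Replace $\theta_{2M-1}$ by $a-1$, move it to position $0$, and replace it by $a$ again. This shows that
\[
V=\kappa^2\,[y_1]^1[y_2]^1\cdots[y_{2M-1}]^1
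\]
is an equivalence of the family $\beta(u)$ with itself. (It is an operator of Baxter type, compare \cite{DM}.) On test functions $[y_j]^1y_j^\dagger=y_j$, and every $y_j$ commutes with every $y_k^\dagger$. Applying the factors of $V$ one at a time, we get $V\beta(w)^\dagger f=\beta(w)f$.

\emph{Step 2.} We show that $\beta(w)^\dagger C_c^\infty(\C^M)$ is dense. Let $F\in L^2$ be orthogonal to it, and define the distributions $F_k=y_{2k-1}\cdots y_{2M-1}F$. Then $F_1=0$.

Suppose that $F_k=0$ with $k<M$. Pair $y_{2k}F_{k+1}$ with a test function of the variables other than $x_k$. The result has the form $h=x_kh_1+h_2$ with $h_1,h_2\in L^2(\C)$, and $\partial_{x_k}h=0$. An entire antiholomorphic function with $h/(1+|x_k|)\in L^2(\C)$ vanishes. So $F_{k+1}$ is supported on $x_k=x_{k+1}$. Now pair $F_{k+1}$ with a test function of the variables other than $x_k,x_{k+1}$. The result lies in $W^{-1,2}_{\rm loc}(\C^2)$ and is supported on a complex line. The line has zero capacity, so $F_{k+1}=0$.

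By induction $\partial_{x_M}F=0$, and hence $F=0$.

\emph{Step 3.} Return to the given parameters, and let $\Gamma$ be the closure of the family $\beta(u)$, transported by $\cF$. By Proposition~\ref{man} it is contained in the joint graph of the multiplication operators. The conclusions of Steps 1 and 2 are preserved by equivalences. So there is a unitary operator which maps $\Gamma$ onto itself and sends $\chi(w)^*\cF f$ to $\chi(w)\cF f$, and the vectors $\chi(w)^*\cF f$ are dense. This operator must be multiplication by $\chi(w)/\chi(w)^*$. Translations also preserve $\Gamma$, and they act by the characters of $p\in\C$.

Countably many of these functions separate the points of $\Xi_M$ outside a null set. The characters determine $p$. If $\chi_1(w)\chi_2(w)^*=\chi_2(w)\chi_1(w)^*$ for all $w\in\mathbb Z+i\mathbb Z$, then this is an identity of polynomials in $w$ and $w^*$, so $\chi_1$ and $\chi_2$ have the same zeros.

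Our unitary operators therefore generate the von Neumann algebra $L^\infty(\Xi_M)$, and $\Gamma$ is invariant under it. For compact $Z\subset\Xi_M$ the domain of $\Gamma$ then contains the functions $1_Z\cF f$. They are dense in $L^2(Z)$, where the multiplication operators are bounded. So the domain contains every $L^2(Z)$, and these spaces together form a core.
\end{proof}

\section{Eigenfunctions of the $B$-operator for the $SL(3,\C)$ magnet}

We work with chains of full and degenerate sites. For such a chain, $\check T(u)$ is $\widehat T(u)$ divided by one factor $u$ for each degenerate site. We write $\Pi$ for the $2\times3$ matrix which selects the first two rows, and $e_3=(0,0,1)^t$.

\subsection{One site, and the right end of the chain}

\begin{proposition}\label{right}
The identification $I^+(\rho,c)=L^2(\C^2)\otimes\rho=I^+(\one,c)\otimes\rho$ is an equivalence
\[
\Bigl(L_{\rho,c}\,e_3,\ (\check L_{\rho,c})^{ik}_{j3}\Bigr)\simeq
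\Bigl(L_{\one,c}\,e_3,\ \sum_{l=1}^2(\check L_{\one,c})^{ik}_{l3}\,(\ell_\rho)^l_j\Bigr),\qquad j=1,2,
\]
where all arguments equal $u$. Moreover $\Pi L_{\one,c}\,e_3=\p$ and $\bigl((\check L_{\one,c})^{12}_{13},(\check L_{\one,c})^{12}_{23}\bigr)=(\p_2,-\p_1)$.
\end{proposition}

\begin{proof}
By \eqref{L3} the last column of $L=L_{\rho,c}$ does not depend on $\rho$, and for $j\le2$
\[
L^i_j(u)=\sum_{l\le2}z^i_l\,\ell_\rho(u-\hf)^l_j-L^i_3(u)\,\eta_j .
\]
Insert this into $\widehat L^{ik}_{j3}=\widehat L^{ki}_{3j}$. The terms ending with $\eta_j$ add up to $-\widehat L^{ki}_{33}\,\eta_j=0$. What remains is
\[
\widehat L^{ik}_{j3}(u)=\sum_{l\le2}\bigl(L^k_3(u-\hf)z^i_l-L^i_3(u-\hf)z^k_l\bigr)\,\ell_\rho(u)^l_j .
\]
The bracket does not depend on $\rho$. Taking $\rho=\one$ shows that it equals $(\check L_{\one,c})^{ik}_{l3}$, and for $ik=12$ it gives $(\p_2,-\p_1)$. Sections with compact support in $\eta$ are a core for both families, by Section~3.2 and (F2).
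\end{proof}

For $N=1$ this proposition and a Fourier transform in $\eta$ already prove Theorem~\ref{red}, in agreement with \cite[Section~6.1]{DV}.

\subsection{Permutation of a full and a degenerate site}

\begin{proposition}\label{bulk}
Let $T=L_{\rho,c}\,L_{\one,c'}$ and $T'=L_{\one,c}\,L_{\rho,c'}$. Then $(T,\check T)\simeq(T',\check T')$.
\end{proposition}

\begin{proof}
Consider $I^+(\rho_1,c)\otimes I^-(\rho_2,c')$, where $(\rho_1,\rho_2)$ is $(\rho,\one)$ or $(\one,\rho)$. Send $f(g_1,g_2)$ to $F(g)=f(g,g)$. This is restriction to the open $G$-orbit in $G/P^+\times G/P^-$. Up to a constant, it is a unitary map onto the representation induced from $\rho\otimes[\delta]^{c+c'}$ of the block diagonal subgroup. The target is the same in both cases.

The monodromy matrix acts by $g\,(K^+K^-f)(g,g)\,g^{-1}$. Let $R'$ and $R''$ be the right derivatives in $g_1$ and $g_2$, so that $R=R'+R''$ acts on $F$. For $i,j\le2$ we have $R'_{j3}f=R''_{3i}f=0$. Therefore
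\[
R'_{3i}R''_{j3}f=R_{3i}R_{j3}f-(\delta_{ij}R''_{33}-R''_{ji})f
=\bigl(R_{3i}R_{j3}+(c'+\tfrac32)\delta_{ij}-(\e_2)^i_j\bigr)f .
\]
Using \eqref{K} and $\e_1\e_2=0$, we find that $K^+K^-$ acts on $F$ as
\[
\begin{pmatrix}
u^2+(u-\hf)(\e_1+\e_2)+c'+\frac54+(R_{3i}R_{j3})&-(u+c'+1)R_{3i}\\[2pt]
-(u+c-1)R_{j3}&(u+c-1)(u+c'+1)
\end{pmatrix}.
\]
Only the sum $\e_1+\e_2$ occurs. So $T$ and $T'$, and hence their minors, agree on test sections supported over the open orbit.

It remains to see that these sections form a core. Let $\mathsf A$ and $\mathsf F$ be the matrices of generators of the degenerate and the full site, and let $\mathsf S=\mathsf A+\mathsf F$. By the Cramer rule and \eqref{char}, all our operators are combinations of entries of $\mathsf F^k$, $\mathsf A\mathsf F^k$ and $\mathsf F^k\mathsf A$. The matrix
\[
\mathsf F^2=\mathsf S^2-\mathsf S\mathsf A-\mathsf A\mathsf S+\mathsf A^2
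\]
is of first order modulo the diagonal $G$, because $\mathsf A^2$ is linear in $\mathsf A$. By the cubic equation the same holds for every $\mathsf F^k$. It then holds for $\mathsf A\mathsf F^k=\mathsf S\mathsf F^k-\mathsf F^{k+1}$, and likewise for $\mathsf F^k\mathsf A$. Proposition~\ref{cut} applies.
\end{proof}

\subsection{The left end of the chain}

\begin{proposition}\label{left}
Let $T=L_{\one,c}\,L_{\one,c'}$, $\ell=\ell_{(0,0)}(u)$ and $L''=L_{(c',0),c}(u)$. Then
\[
\bigl(\Pi T,\ \check T^{12}_{jl}\bigr)\simeq\bigl(\ell\,\Pi L'',\ (\check L'')^{12}_{jl}\bigr).
\]
\end{proposition}

\begin{proof}
Apply the Fourier transform in $\eta$ at each site, and conjugate all $3\times3$ matrices by ${\rm diag}(1,1,-i)$. Then $\p$ becomes multiplication by a column, and $\eta$ becomes the gradient with respect to it. Call these columns $k,k'$ for the two sites of $T$, and $r$ for $L''$. Put $\alpha=u-\hf$. By \eqref{L3},
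\begin{gather}
\Pi T=(\alpha\,\mathsf G-\mathsf h\,\partial_{k'},\ \mathsf h),\qquad
\mathsf G=\alpha+k\,(\partial_{k'}-\partial_k),\label{PiT}\\
\mathsf h=\mathsf G k'+(u+c'-1)k=\alpha k'+k\bigl(u+c'+1+k'\cdot(\partial_{k'}-\partial_k)\bigr).\nonumber
\end{gather}
The second family acts on functions $\phi(s,s',r)$ of holomorphic degree $-1$ in $s$ and $-c'-1$ in $s'$. There
\begin{equation}\label{PiL}
\ell=\alpha-s\,\partial_s,\qquad \Pi L''=(\alpha-\hf-s'\partial_{s'}-r\,\partial_r,\ r).
\end{equation}
Define
\[
(J\phi)(k,k')=|\det(k,k')|\;\phi(k,k',k+k').
\]

\emph{Unitarity.} Write $k=\tau(1,x)^t$ and $k'=\tau'(1,x')^t$. Then $d^4k\,d^4k'=|\tau\tau'|^2d^2\tau\,d^2\tau'\,d^2x\,d^2x'$, and $d^4r=|x-x'|^2d^2\tau\,d^2\tau'$ at fixed $x,x'$. Also $|J\phi|=|x-x'|\,|\tau\tau'|^{-1}|\phi(x,x',r)|$. So $J$ is unitary. It identifies the test sections supported where $s,s',r$ are pairwise non-collinear with the test functions supported where $\det(k,k')\ne0$.

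\emph{Intertwining.} Let the rows $\xi,\xi'$ be the basis dual to $s,s'$, so that $s\xi+s'\xi'=1$. Put $D=\partial_{s'}+\hf\xi'$. Then $\partial_kJ=J(\partial_s+\partial_r+\hf\xi)$ and $\partial_{k'}J=J(D+\partial_r)$. Hence
\[
\mathsf GJ=J(\ell+sD-\hf s\xi),\qquad
\mathsf hJ=J\bigl(\ell s'+(u+c'+\tfrac32+n)\,s\bigr),
\]
where the second formula holds on functions of degree $n$ in $s'$.

The functions $\phi$ and $\partial_r\phi$ have $n=-c'-1$. On them $\mathsf hJ=J(\ell s'+(\alpha+1)s)=J\ell r$, because $s\cdot\partial_s=-1$ and $J$ sets $r=s+s'$. This matches the last columns of $\Pi T$ and $\ell\,\Pi L''$.

The function $D\phi$ has $n=-c'-2$, so on it $\mathsf hJ=J(\ell s'+\alpha s)$. The terms $\alpha sD$ cancel, and
\[
(\alpha\mathsf G-\mathsf h\,\partial_{k'})J\phi
=J\Bigl(\ell\,(\alpha-s'\partial_{s'}-r\partial_r)-\hf\bigl(\alpha s\xi+\ell s'\xi'\bigr)\Bigr)\phi .
\]
Since $\xi\phi$ has degree $-2$ in $s$, we have $\ell s\xi\phi=\alpha s\xi\phi$. So the last bracket equals $\ell(s\xi+s'\xi')=\ell$. Comparing with \eqref{PiL} gives $\Pi T\,J=J\,\ell\,\Pi L''$. The identity for minors follows, because $\widehat\ell^{\,12}_{12}=u^2$.

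\emph{Cores.} On the side of $T$ use $H=GL(2,\C)\times\C^\times\times\C^\times$, where the last two factors rescale $k$ and $k'$. This group preserves the set $\det(k,k')=0$. Let $\E,\E'$ be the matrices of generators of the two sites. The only second order entries of $\E'$ are $-(\partial_{k'}\cdot k'+c'-\hf)\partial_{k'}$, and they are of first order modulo $H$; the same holds for $\E$. Put $\mathsf S=\E+\E'$. The entries of $\Pi\mathsf S$ and $\mathsf Se_3$ are sums of generators of $H$ and functions. By the Cramer rule, the only bilinear terms in our family are
\[
\Pi\E\E'=\Pi\mathsf S\,\E'-\Pi\E'^2,\qquad \E'\E e_3=\E'\,\mathsf Se_3-\E'^2e_3 .
\]
By \eqref{char} they are of first order modulo $H$.

On the other side use the diagonal $GL(2,\C)$, with matrix of generators $\mathsf s$. It preserves the collinearity loci. Here $\ell=u+\e$ and $\Pi L''=(u+\mathsf s-\e,\ r)$. The terms quadratic in $\e$ are $\e^2$ in $\ell\,\Pi L''$, and $\e^1_1\e^2_2-\e^2_1\e^1_2$ in the minors. Both reduce to linear terms, by \eqref{char} and \eqref{l2}.

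So Proposition~\ref{cut} applies on both sides, and $J$ maps a core onto a core.
\end{proof}

\subsection{Reduction to an $SL(2,\C)$ magnet}

\begin{proof}[Proof of Theorem~\ref{red}]
Consider families of the form
\begin{equation}\label{state}
m=\bigl(\check T^{12}_{13},\check T^{12}_{23}\bigr)\,t',\qquad b=t''\,\Pi Te_3 .
\end{equation}
Here $T$ is a chain of full and degenerate sites, and $t',t''$ are $SL(2,\C)$ chains on separate tensor factors. We start with $N$ full sites and $t'=t''=1$. By (F2), each of the following moves replaces \eqref{state} by an equivalent family of the same form.

\begin{enumerate}
\item If $T$ has a full site, bring the rightmost one to the right end by Proposition~\ref{bulk} and apply Proposition~\ref{right}. The site becomes degenerate, and $t'$ gains a factor on the left.
\item If $T$ has at least two sites and all are degenerate, apply Proposition~\ref{left} to the first two. They become one full site, and $t''$ gains a factor on the right.
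\end{enumerate}

The process stops when $T$ is a single degenerate site. Only the second move shortens $T$, so it is made $N-1$ times. The first move is made once for each original full site and once for each new one, that is, $2N-1$ times. The last statement of Proposition~\ref{right} and a Fourier transform in $\eta$ give \eqref{model}.
\end{proof}

\subsection{The unitary transform}\label{spec}

For $p_2\ne0$ put $g=\left(\begin{smallmatrix}\p_2^{-1}&\p_1\\0&\p_2\end{smallmatrix}\right)\in SL(2,\C)$. Let $\Omega$ act, at each $(p_1,p_2)$, by $g$ in all $M$ sites of $t'$ and $t''$. This is a unitary operator on the target space of $\cR$. The first row of $g^{-1}$ is $(\p_2,-\p_1)$, and the second column of $g$ is $\p$. So \eqref{Lop}, \eqref{BC}, Theorem~\ref{red} and (F3) give
\begin{equation}\label{betapm}
\cR B(u)\cR^{-1}=\Omega\beta_+(u)\Omega^{-1},\quad
\cR C(u)\cR^{-1}=\Omega\beta_-(u)\Omega^{-1},\quad
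\beta_\pm(u)=\bigl(t'(u\pm\hf)\,t''(u)\bigr)^1_2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
The shift of $u$ in $t'(u+\hf)$ adds $\hf\in\Lambda$ to every parameter. So Propositions~\ref{man} and \ref{core} apply to $\beta_+$. Let $\cF$ be the corresponding transform. Then $\cU$ is unitary, as a product of unitary operators.

The space $\Omega\bigl(C_c^\infty(\{p_2\ne0\})\otimes C_c^\infty(\C^M)\bigr)$ consists of test sections on $\C^2\times(\PP^1)^M$. By (F3) its preimage $\cW_0$ under $\cR$ lies in $\cW$. Let $Q$ be one of the operators in the theorem, and let $\omega$ be the function by which it is claimed to act. By \eqref{betapm} and Proposition~\ref{man}, $\cU Q\phi=\omega\,\cU\phi$ and $\cU Q^\dagger\phi=\omega^*\cU\phi$ for $\phi\in\cW_0$. By Proposition~\ref{core}, $\cU\cW_0$ is a core for multiplication by $\omega$ and by $\omega^*$.

Now let $f\in\cW$ and $\phi\in\cW_0$. Since $\cR\phi$ is a test section, (F3) gives $\langle Q^\dagger\phi,f\rangle=\langle\phi,Qf\rangle$. This reads $\langle\omega^*\cU\phi,\cU f\rangle=\langle\cU\phi,\cU Qf\rangle$. So $\cU f$ lies in the domain of the adjoint of multiplication by $\omega^*$, and $\cU Qf=\omega\,\cU f$. The space $\cU\cW$ contains $\cU\cW_0$, so it is a core. The spectrum is simple because the functions $\omega$ separate the points of $\Xi$ with $p\ne0$.
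\end{proof}

\subsection{Joint eigenfunctions of $B$ and $\bar B$}

Put $d=2N-1$, the length of $t'$.

\begin{proof}[Proof of Theorem~\ref{pair}{\rm(a)}]
Suppose that such a family exists, so that $\cJ f(\lambda)=\langle\Phi_\lambda,f\rangle$ is an isometry. Let $Q$ be $B(u)$ or $\bar B(\bar u)$, with eigenvalue $\omega$. Then $\cJ Q^\dagger f=\omega^*\cJ f$. With \eqref{norm} this gives
\[
\|\omega\cJ f\|^2=\|Qf\|^2=\langle\cJ f,\cJ Q^\dagger Qf\rangle=\langle\omega\cJ f,\cJ Qf\rangle ,
\]
so $\cJ Qf=\omega\cJ f$. By \eqref{adj}, $\cJ$ turns both $B(u)$ and $C(v)$ into multiplication operators, so they commute. By (F3) and \eqref{betapm}, $[\beta_+(u),\beta_-(v)]=0$.

Let $S'$ and $S''$ be the total generators $E_{21}$ of $t'$ and $t''$. The leading coefficient of $\beta_+$ is $S'+S''$. The coefficient of $v^{M-2}$ in $\beta_+(v)-\beta_-(v)$ is $(d-1)S'+dS''$. Both commute with $\beta_+(u)$, hence so does $S''$. But \eqref{Lop} gives $[S'',t'']=t''e_{21}-e_{21}t''$, so that
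\[
[S'',\beta_+(u)]=-t'(u+\hf)^1_2\;t''(u)^1_2 .
\]
This is nonzero for $N\ge2$, a contradiction.
\end{proof}

For part (b), let $\mathcal Y$ be the algebra generated by the coefficients of $\cA(u)=u^d+\sum_{k=1}^dA_ku^{d-k}$ and $\cB(u)=\sum_{k=1}^dB_ku^{d-k}$. Its relations are those which \eqref{yang} imposes on the first row of a $2\times2$ monodromy matrix:
\begin{equation}\label{row}
[\cA(u),\cA(v)]=[\cB(u),\cB(v)]=0,\quad (u-v)[\cA(u),\cB(v)]=\cA(v)\cB(u)-\cA(u)\cB(v).
\end{equation}
We filter it by $\deg A_k=\deg B_k=k$. By \eqref{row} the associated graded algebra is commutative. Define elements $f_k$, numbers $c_{k_1\dots k_d}$ and an element $\Delta_0$ by
\begin{gather*}
\cA(u)^{-1}\cB(u)=\sum_{k\ge0}f_ku^{-k-1},\qquad
\prod_{i<j}(u_i-u_j)(u_j-u_i+1)=\sum c_{k_1\dots k_d}\,u_1^{k_1}\cdots u_d^{k_d},\\
\Delta_0=\frac1{d!}\sum c_{k_1\dots k_d}\,f_{k_1}\cdots f_{k_d}.
\end{gather*}
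Elements of this kind are familiar from the shuffle description of difference operators \cite{FT}. We give a direct proof of what we need.

\begin{proposition}\label{res}
We have $\Delta_0\,\cA(u)=\cA(u+1)\Delta_0$ and $\Delta_0\,\cB(u)=\cB(u+1)\Delta_0$. The element $\Delta_0$ has degree $d^2$, and its symbol is the resultant of $\cA$ and $\cB$.
\end{proposition}

\begin{proof}
We use Sklyanin's representation of \eqref{row} by difference operators \cite{Sk1,Sk2}:
\[
\cA(u)=\prod_i(u-\gamma_i),\qquad
\cB(u)=\sum_i\prod_{j\ne i}\frac{u-\gamma_j}{\gamma_i-\gamma_j}\;\tau_i,\qquad
\tau_i\gamma_j=(\gamma_j-\delta_{ij})\tau_i .
\]
It respects the filtration if $\deg\gamma_i=1$ and $\deg\tau_i=d$. The symbols of the $A_k,B_k$ in it are algebraically independent, so it is faithful.

In this representation $f_k=\sum_i\gamma_i^kw_i\tau_i$, where $w_i=\prod_{j\ne i}(\gamma_i-\gamma_j)^{-1}$. So $d!\,\Delta_0$ is the sum over all $(i_1,\dots,i_d)$ of
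\[
\prod_{a<b}(u_a-u_b)(u_b-u_a+1)\cdot w_{i_1}\tau_{i_1}\cdots w_{i_d}\tau_{i_d},\qquad
u_b=\gamma_{i_b}-\#\{a<b:\ i_a=i_b\}.
\]
If an index repeats, two consecutive occurrences give $u_b-u_a+1=0$. If the indices are distinct, the shifted factors $w_i$ cancel the product exactly. Hence $\Delta_0=\tau_1\cdots\tau_d$. This gives the two relations. It also gives the symbol, since in the graded algebra $\tau_i=\cB(\gamma_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pair}{\rm(b)}]
By (F3) we may check identities in the model \eqref{model}. The leading coefficients $(\p_2,-\p_1)$ of $m(u)$ commute with $m$ and $b$. Put $\cA=\p_2^{-1}m_1$ and $\cB=\p_1m_1+\p_2m_2$. This pair is the first row of $\Omega\,t'\,\Omega^{-1}$, so it satisfies \eqref{row}. The element $f_k$ contains $\p_2^{-1}$ at most $k$ times. Therefore
\begin{equation}\label{Delta}
\Delta=\p_2^{\,d(d-1)}\Delta_0
\end{equation}
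is a polynomial in the coefficients of $m$. It commutes with $b$, and $\Delta\,m(u)=m(u+1)\Delta$ by Proposition~\ref{res}. So $\Delta\,C(u)=B(u)\Delta$.

The operator $\Delta^\dagger$ commutes with $B(u)$, $E_{3k}$ and $\bar E_{3k}$, and $C(u)^\dagger\Delta^\dagger=\Delta^\dagger B(u)^\dagger$. With \eqref{adj} and Theorem~\ref{main} this gives the eigenvalue equations. For $\bar B(\bar u)$ the eigenvalue is $(-1)^N\chi(-\bar u^*)^*=i\bar p\prod_j(\bar u-\bar q_j)$. Formula \eqref{pars} holds because $\langle\Phi_\lambda,f\rangle=(\cU\Delta f)(\lambda)$.

Next we show that $\Delta\ne0$. For the first row of $t'$, the $A_k$ and $B_k$ are differential operators of order at most $k$. So the symbol of order $d^2$ of $\Delta_0$ is the resultant of the two entries in the first row of the classical monodromy matrix. That matrix is a product of factors $u+(\text{nilpotent})$, so its determinant is $u^{2d}$. A common zero of the two entries can therefore only be $u=0$. There the second entry is the nonzero symbol of a product of the form \eqref{mono}. So the resultant is nonzero.

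Finally, let $f\in\cD$ and $\Delta f=0$. By \eqref{norm}, $\Delta^\dagger f=0$. For every polynomial $Q$ in the holomorphic generators of the sites we get $\Delta^\dagger Qf=0$, and so $\Delta Qf=0$. Thus $f$ is annihilated by the two-sided ideal generated by $\Delta$. This ideal is stable under the adjoint action of the connected group $G^N$. So all $G^N$-translates of $f$ are annihilated by $\Delta$, and they are orthogonal to $\Delta^\dagger\cD\ne0$. Since $\cH$ is irreducible under $G^N$, we conclude that $f=0$.
\end{proof}

\section{Conclusions}

We have reduced the spectral problem for the $B$-operator of the $SL(3,\C)$ magnet to that of an $SL(2,\C)$ magnet with $3N-2$ sites. The reduction holds on the whole Hilbert space, and it gives symmetry, orthogonality, completeness and the measure. The new feature in rank two is that the adjoint of $B$ differs from $\bar B$. The quantum resultant $\Delta$ passes from one to the other, and it enters the Parseval formula \eqref{pars}.

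The following questions are not settled here.
\begin{itemize}
\item We construct $\Phi_\lambda$ independently of the integral formula of \cite{DV}. The two systems satisfy the same eigenvalue equations, but we have not proved that they are proportional.
\item Sklyanin's shift $q_j\to q_j+1$ at fixed $\bar q_j$ leaves the set $\Lambda$. To justify the separated equations one has to continue $\Phi_\lambda$ analytically.
\item The map $f\mapsto\langle\Phi_\lambda,f\rangle$ is an isometry for the norm $\|\Delta f\|$. We have not proved that its image is dense.
\item For $SL(n,\C)$ with $n\ge4$ the operator $B$ is a product of more than two matrices of minors, and our reduction does not apply as it stands.
\end{itemize}

\end{document}
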